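\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\epf}{\hspace*{\fill}\mbox{$\rule{1ex}{1.4ex}$}\medskip}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The quantum Szeg\H{o} Hamiltonian, the Rogers--Ramanujan recursion and quasi--particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By means of exact sequences that lift a $q$--difference equation of Rogers--Ramanujan type, we diagonalize the quantized Hamiltonian of the cubic Szeg\H{o} equation, together with two hierarchies of conserved quantities. All the eigenvalues are integers, as numerical work of Evnin--Piensuk and De Clerck--Evnin had suggested. The joint spectrum is simple and is indexed by the finite sets of nonnegative integers. We also compute, up to sign, the matrix elements of the zero mode of the field in the eigenbasis.
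\end{abstract}

\section{Introduction}

Our starting point is the work \cite{CLM} of Capparelli, Lepowsky and Milas on the principal subspaces of the standard $\widehat{\mathfrak{sl}(2)}$--modules. We recall its level $1$ case in the notation to be used below. Put $\N=\{0,1,2,\dots\}$ and
$$\F=\R[y_0,y_1,y_2,\dots],\qquad r_n=\sum_{i+j=n}y_iy_j\quad(n\in\N).$$
If $y_k$ stands for $x_\alpha(-k-1)$, the principal subspace $W(\Lambda_0)$ is the complexification of $\F/(r_0,r_1,\dots)$ \cite{FS}. Its graded dimension, with $y_k$ given the weight $xq^k$, satisfies the Rogers--Ramanujan recursion
\begin{equation}\label{rr}
\chi(x)=\chi(xq)+x\,\chi(xq^2).
\end{equation}
The idea of \cite{CLM} is to obtain such recursions from exact sequences. The spaces in these sequences differ in an initial condition, and the maps are a translation operator and a single coefficient of a field. We shall use this idea to solve a problem in quantum many--body theory.

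Give $\F$ the inner product for which $\la 1,1\ra=1$ and $a_k=\partial/\partial y_k$ is adjoint to the operator $a_k^\dagger$ of multiplication by $y_k$. The \emph{quantum Szeg\H{o} Hamiltonian} is
\begin{equation}\label{H}
H=\frac12\sum_{i+j=k+l}a_i^\dagger a_j^\dagger a_ka_l=\frac12\sum_{n\geq0}r_nr_n^* .
\end{equation}
It commutes with $\mathsf N=\sum_k a_k^\dagger a_k$ and $\mathsf M=\sum_k k\,a_k^\dagger a_k$. The joint eigenspace $\F_{N,M}$ of these two operators has a basis indexed by the partitions of $M$ into at most $N$ parts. The kernel of $H$ is the orthogonal complement of the ideal $(r_0,r_1,\dots)$, so (\ref{rr}) counts the states of energy zero. The problem is to find the rest of the spectrum.

The classical counterpart of (\ref{H}) generates the cubic Szeg\H{o} equation
$$\sqrt{-1}\,\dot\alpha_k=\sum_{i+j=k+l}\overline{\alpha_l}\,\alpha_i\alpha_j\qquad(k\in\N),$$
which G\'erard and Grellier \cite{GG1} introduced as a model of nondispersive Hamiltonian evolution. They integrated it by means of the Hankel matrices $\Gamma=(\alpha_{i+j})_{i,j\geq0}$ and $\Gamma_1=(\alpha_{i+j+1})_{i,j\geq0}$. We quote one of their results \cite{GG2}, for comparison only:

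\begin{theorem}\label{classical}
For generic $\Gamma$ of finite rank $c$, the nonzero eigenvalues $\lambda_i$ of $\Gamma\Gamma^*$ and $\kappa_i$ of $\Gamma_1\Gamma_1^*$ satisfy $\kappa_1<\lambda_1<\cdots<\kappa_c<\lambda_c$. Up to normalization they are action variables for the cubic Szeg\H{o} equation, and
\begin{equation}\label{clJ}
u\,\big((u-\Gamma\Gamma^*)^{-1}\big)_{00}=\prod_{i=1}^c\frac{u-\kappa_i}{u-\lambda_i}.
\end{equation}
\end{theorem}

Evnin and Piensuk \cite{EP} diagonalized $H$ numerically on spaces $\F_{N,M}$ and found only integer eigenvalues. De Clerck and Evnin \cite{DE} then began a systematic study of the quantum system. They obtained analytic results on its eigenvalues, eigenvectors, conservation laws and ladder operators, and they observed that the associated conserved hierarchies also appear to have integer spectra. To our knowledge, no proof of the integrality for general $N$ and $M$ has been given, nor a determination of all the eigenvalues with their multiplicities.

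The answer involves a classical statistic. For a finite set $X\subset\N$ let
$$M(X)=\sum_{x\in X,\ x-1\notin X}x,\qquad E(X)=\sum_{x\in X,\ x-1\in X}x .$$
Encode $X\subset\{0,\dots,n-1\}$ by the word whose $(x+1)$--st letter is $1$ if $x\in X$ and $2$ otherwise. Then $M(X)$ is the major index of this word. MacMahon's theorem on the major index (cf. \cite{A}, Section 3.4) therefore reads as follows, with $(q)_n=(1-q)\cdots(1-q^n)$:

\begin{theorem}\label{macmahon}
The sum of $q^{M(X)}$ over the $N$--element subsets $X$ of $\{0,\dots,n-1\}$ is $(q)_n/((q)_N(q)_{n-N})$. Hence, letting $n\to\infty$, the number of sets $X\subset\N$ with $|X|=N$ and $M(X)=M$ equals $\dim\F_{N,M}$.
\end{theorem}

Below we construct an orthonormal basis $\{v_X\}$ of $\F$, indexed by the finite sets $X\subset\N$, such that
\begin{equation}\label{answer}
\mathsf Nv_X=|X|\,v_X,\qquad \mathsf Mv_X=M(X)\,v_X,\qquad Hv_X=E(X)\,v_X .
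\end{equation}
This proves the integrality and gives all the multiplicities. The same basis diagonalizes a quantization of the left--hand side of (\ref{clJ}). The eigenvalue is exactly the right--hand side, where the $\kappa_i$ and $\lambda_i$ are now integers and the intervals $[\kappa_i,\lambda_i)$ are the maximal runs of consecutive elements of $X$. It also diagonalizes quantizations of the traces of the powers of $\Gamma\Gamma^*$ and $\Gamma_1\Gamma_1^*$, and the squares of the matrix elements of $a_0^\dagger$ are explicit products. All this is contained in Theorem \ref{main}.

Several earlier ideas besides that of \cite{CLM} enter the proof. Quasi--particles, and the restriction of correlation functions to diagonals, come from Feigin and Stoyanovsky \cite{FS} and Georgiev \cite{Ge}; here the filtration is by the number of quasi--particles. Nazarov and Sklyanin \cite{NS} obtained the quantum Benjamin--Ono hierarchy from a corner entry of the resolvent of a Lax matrix with operator entries, and we proceed in the same way. Quantum conserved quantities for (\ref{H}) are already studied in \cite{DE}, so our claim concerns their diagonalization and not their introduction. The combination of triangularity with self--adjointness is familiar from the theory of Jack and Macdonald polynomials (\cite{M}, Chapter VI). Theorem \ref{macmahon} is the only quoted result on which the proofs depend.

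\section{Quasi--particles}

All vector spaces are real, and $\F_N=\bigoplus_M\F_{N,M}$. For $\mm\in\N^c$ we write $|\mm|=m_1+\cdots+m_c$, and $\ep_1,\dots,\ep_c$ is the standard basis of $\mathbb Z^c$. Let $y(z)=\sum_{k\geq0}y_kz^k$ and
$$Y_\mm=y(z_1)^{m_1}\cdots y(z_c)^{m_c}=\sum_{\bd\in\N^c}Y_{\bd,\mm}\,z_1^{d_1}\cdots z_c^{d_c}.$$
The coefficient $Y_{d,m}$ of $z^d$ in $y(z)^m$ is the \emph{quasi--particle} of degree $d$ and charge $m$. Thus $Y_{\bd,\mm}=\prod_iY_{d_i,m_i}\in\F_{|\mm|,|\bd|}$.

We call $(\bd,\mm)\in\N^c\times\N^c$ an \emph{index of length} $c$, and we always write
$$b_i=d_i+m_i .$$
Indices of equal length are compared \emph{lexicographically} by means of the sequences $(d_1,m_1,\dots,d_c,m_c)$. An index is \emph{admissible} if
$$d_1<b_1<d_2<b_2<\cdots<d_c<b_c .$$
The admissible indices correspond bijectively to the finite sets $X\subset\N$, by $X=\bigcup_i\{d_i,\dots,b_i-1\}$. We identify the two and write $Y_X=Y_{\bd,\mm}$. Note that $|X|=|\mm|$ and $M(X)=|\bd|$.

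Let $W^c_N$ be the space of families $F=(F_\mm)$ of polynomials in $z_1,\dots,z_c$, indexed by the $\mm\in\N^c$ with $|\mm|=N$, that satisfy the following conditions:
\begin{itemize}
\item[(W1)] $F_\mm(z_1,\dots,z_c)$ is unchanged if the $m_i$ and the $z_i$ are permuted simultaneously.
\item[(W2)] $F_\mm=0$ if some $m_i$ is $0$.
\item[(W3)] If $i\neq j$ and $0\leq l\leq m_j$, then $(z_i-z_j)^l$ divides
$$\sum_{r=0}^l(-1)^r\binom lrF_{\mm+r(\ep_i-\ep_j)}.$$
\end{itemize}
In particular $W^0_0=\R$, while $W^c_N=0$ if $c>N$ or $c=0<N$. The space $W=\bigoplus_{c,N}W^c_N$ is graded by $c$, by $N$ and by the polynomial degree $M$, and its components $W^c_{N,M}$ are finite--dimensional. We write $F_{\bd,\mm}$ for the coefficient of $z_1^{d_1}\cdots z_c^{d_c}$ in $F_\mm$.

For $f\in\F_N$ let $\Phi^cf$ be the family of polynomials $\la f,Y_\mm\ra$, where $\mm\in\N^c$ and $|\mm|=N$. Put $\F_N^0=\F_N$ and $\F^{c+1}_N=\operatorname{Ker}\Phi^c$.

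\begin{lemma}\label{embed}
We have $\F_N=\F^0_N\supset\F^1_N\supset\cdots\supset\F^{N+1}_N=0$, and $\Phi^c$ induces a degree--preserving injection $\F^c_N/\F^{c+1}_N\to W^c_N$.
\end{lemma}
{\em Proof:}
The members of $\Phi^cf$ with $m_i=0$ form the family $\Phi^{c-1}f$ in the variables other than $z_i$. This gives the inclusions, and also (W2) for $f\in\F_N^c$. The coefficients of $y(z_1)\cdots y(z_N)$ span $\F_N$, so $\F_N^{N+1}=0$. Condition (W1) is clear, and (W3) follows from
$$\sum_{r=0}^l(-1)^r\binom lrY_{\mm+r(\ep_i-\ep_j)}=\big(y(z_j)-y(z_i)\big)^l\,Y_{\mm-l\ep_j}.$$
The induced map is injective by the definition of $\F_N^{c+1}$.
\epf

Now we impose initial conditions. For $d\geq0$ and $m\geq1$ let $W(d,m)$ be the graded subspace of $W$ defined by requiring that $F_{\bd,\mm}=0$ whenever $(d_1,m_1)$ is lexicographically smaller than $(d,m)$. There is no condition if $c=0$. By (W2), $W(0,1)=W$.

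Two maps play the roles of the translation operator and of the constant term of an intertwining operator in \cite{CLM}. The first is
$$\tau:W^c_N\longrightarrow W^c_N,\qquad \tau F=z_1\cdots z_c\,F .$$
The second is $o_{d,m}:W^c_N\to W^{c-1}_{N-m}$, given by
$$(o_{d,m}F)_{(m_2,\dots,m_c)}(z_2,\dots,z_c)={\rm Coeff}_{z_1^d}\,F_{(m,m_2,\dots,m_c)} ,$$
and equal to zero if $c=0$ or $N<m$. Both maps evidently preserve (W1)--(W3).

\begin{lemma}\label{maps}
\begin{itemize}
\item[(a)] The map $\tau$ is a bijection from $W(d,m)$ to $W(d+1,m)$.
\item[(b)] The map $o_{d,m}$ sends $W(d,m)$ into $W(d+m+1,1)$, and its kernel in $W(d,m)$ is $W(d,m+1)$.
\item[(c)] If $F\in W^c_N$ is nonzero, then the lexicographically least index $(\bd,\mm)$ with $F_{\bd,\mm}\neq0$ is admissible.
\end{itemize}
\end{lemma}
{\em Proof:}
The members of a family in $W(d+1,m)$ are divisible by $z_1$, hence by $z_1\cdots z_c$ because of (W1). The quotient again satisfies (W1)--(W3). This proves (a).

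In (b) the description of the kernel is immediate. For the image we may assume $c\geq2$. We may also assume $d=0$, by (a) and the relation $o_{d,m}\tau^d=\tau^do_{0,m}$. Let $F\in W(0,m)\cap W_N^c$. We must show that, for $0\leq l\leq m$, no monomial $z_1^0z_2^lz_3^{d_3}\cdots z_c^{d_c}$ occurs in $F_{(m,m_2,\dots,m_c)}$. By (W2) we may suppose that $n=m+m_2>m$.

For $0\leq r\leq n$ take the coefficient of $z_3^{d_3}\cdots z_c^{d_c}$ in $F_{(r,n-r,m_3,\dots,m_c)}$, and let $G_r(z_1,z_2)$ be its homogeneous part of degree $l$. By (W3) the differences of order $l+1$ of the sequence $G_0,\dots,G_n$ are divisible by $(z_1-z_2)^{l+1}$, so they vanish. Hence $r\mapsto G_r(0,1)$ is given by a polynomial of degree at most $l\leq m$. This polynomial vanishes at $r=0,\dots,m-1$ because $F\in W(0,m)$, and at $r=n$ because of (W2). Having $m+1$ roots, it is zero. In particular $G_m(0,1)=0$, which is the assertion.

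In (c) we have $m_1\geq1$ and $F\in W(d_1,m_1)$. The least index of $o_{d_1,m_1}F$ is obtained by deleting $d_1$ and $m_1$. Thus $d_2>b_1$ by (b), and we conclude by induction on $c$.
\epf

\section{The Lax operator and triangularity}

Let $V$ be a vector space with orthonormal basis $e_0,e_1,\dots$, and let $e(z)=\sum_ke_kz^k$. Define the \emph{Lax operator} on $V\otimes\F$ by
$$\cL(e_k\otimes f)=\sum_{i\geq0}e_i\otimes\cL_{ik}f,\qquad
\cL_{ik}=k\,\delta_{ik}+\sum_{j\geq0}a^\dagger_{k+j}a_{i+j}.$$
Apart from the diagonal term, this is the normally ordered form of $\Gamma\Gamma^*$. It is symmetric, and it preserves each of the finite--dimensional spaces $\bigoplus_ke_k\otimes\F_{N,M-k}$.

Define $\pi,\mu:V\otimes\F\to\F$ by $\pi(e_k\otimes f)=\delta_{k0}f$ and $\mu(e_k\otimes f)=y_kf$. Their adjoints are $\pi^*f=e_0\otimes f$ and $\mu^*f=\sum_ke_k\otimes a_kf$. Put
$$J(u)=u\,\pi(u-\cL)^{-1}\pi^*=\sum_{k\geq0}J_ku^{-k},\qquad K(u)=1+\mu(u-\cL)^{-1}\mu^* .$$
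The coefficients of these power series in $u^{-1}$ are symmetric operators that preserve each $\F_{N,M}$, and $J_k=(\cL^k)_{00}$.

We have $J_1=\mathsf N$ and
$$J_2=\sum_{j,k,l\geq0}a^\dagger_{k+l}a_l\,a^\dagger_ja_{k+j}
=\mathsf M+\mathsf N+\sum_{i+j=k+l,\ i\geq k}a_i^\dagger a_j^\dagger a_ka_l .$$
Exchanging $i$ with $j$ and $k$ with $l$ turns the condition $i\geq k$ into $i\leq k$. So twice the last sum is $2H+\mathsf N(\mathsf N-1)$, and
\begin{equation}\label{J2}
J_2=H+\mathsf M+\tfrac12\mathsf N(\mathsf N+1).
\end{equation}

For indices of the same length $c$, write $(\bd',\mm')\unlhd(\bd,\mm)$ if
$$d_1'+\cdots+d_r'\leq d_1+\cdots+d_r\quad\mbox{and}\quad b_1'+\cdots+b_r'\leq b_1+\cdots+b_r$$
for all $r$, with equality for $r=c$. We write $\lhd$ if the indices are also distinct. In that case $(\bd',\mm')$ is lexicographically smaller than $(\bd,\mm)$, as one sees at the first $r$ with $(d'_r,m'_r)\neq(d_r,m_r)$. Finally, set
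$$j_{\bd,\mm}(u)=\prod_{i=1}^c\frac{u-d_i}{u-b_i}.$$

\begin{proposition}\label{triangular}
Let $(\bd,\mm)$ be any index. Modulo the span of the $Y_{\bd',\mm'}$ with $(\bd',\mm')\lhd(\bd,\mm)$, and coefficientwise in $u^{-1}$,
$$J(u)Y_{\bd,\mm}\equiv j_{\bd,\mm}(u)Y_{\bd,\mm},\qquad K(u)Y_{\bd,\mm}\equiv j_{\bd,\mm}(u+1)Y_{\bd,\mm}.$$
\end{proposition}
{\em Proof:}
Since $a_ky(z)=z^k$, the definition of $\cL$ gives
\begin{align}\label{fields}
\cL\Big(e(w)\otimes\prod_py(w_p)\Big)&=we'(w)\otimes\prod_py(w_p)\nonumber\\
&\quad+\sum_pe(w_p)\otimes\frac{w_py(w_p)-wy(w)}{w_p-w}\prod_{p'\neq p}y(w_{p'}).
\end{align}
Let $E_{i,\mm}=e(z_i)\otimes Y_\mm$. For each $j$ set $m_j$ of the variables $w_p$ equal to $z_j$. Taking $w=0$ and $w=z_i$ in turn, we obtain $\cL(e_0\otimes Y_\mm)=\sum_jm_jE_{j,\mm}$ and
\begin{equation}\label{LE}
\cL E_{i,\mm}=\Big(m_i+z_i\frac{\partial}{\partial z_i}\Big)E_{i,\mm}
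+\sum_{j\neq i}m_j\,\frac{z_jE_{j,\mm}-z_iE_{j,\mm+\ep_i-\ep_j}}{z_j-z_i}.
\end{equation}

Expand each fraction in nonnegative powers of $z_{\min(i,j)}/z_{\max(i,j)}$, and take the coefficient of $z_1^{d_1}\cdots z_c^{d_c}$. Write $E_{i;\bd,\mm}$ for this coefficient of $E_{i,\mm}$; it is zero if $\bd\notin\N^c$. With $\theta=\ep_{\min(i,j)}-\ep_{\max(i,j)}$, the $j$--th fraction in (\ref{LE}) contributes
\begin{align*}
&\sum_{r\geq0}E_{j;\bd-r\theta,\mm}-\sum_{r\geq1}E_{j;\bd-r\theta,\mm+\theta}&&\mbox{if }j>i,\\
&\sum_{r\geq0}E_{j;\bd-r\theta,\mm-\theta}-\sum_{r\geq1}E_{j;\bd-r\theta,\mm}&&\mbox{if }j<i.
\end{align*}
Every index occurring here is $\lhd(\bd,\mm)$, except in the term $r=0$ of the first line.

Consequently the span $U$ of all the $E_{j;\bd',\mm'}$ with $(\bd',\mm')\lhd(\bd,\mm)$ is stable under $\cL$. Put $E_i=E_{i;\bd,\mm}$ for $i\geq1$, $E_0=e_0\otimes Y_{\bd,\mm}$ and $b_0=0$. Then
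$$\cL E_i\equiv b_iE_i+\sum_{j>i}m_jE_j\pmod U\qquad(0\leq i\leq c).$$
Since $\pi E_{j,\mm}=Y_\mm$, it follows that $\pi(u-\cL)^{-1}E_i\equiv g_iY_{\bd,\mm}$, where the scalars $g_i$ are determined by
$$(u-b_i)g_i=G_i,\qquad G_i=1+\sum_{j>i}m_jg_j .$$
Here $G_c=1$ and $G_{i-1}=G_i+m_ig_i=G_i\,(u-d_i)/(u-b_i)$. Thus $ug_0=G_0=j_{\bd,\mm}(u)$, which is the first congruence.

For the second, put $E'_{i,\mm}=E_{i,\mm-\ep_i}$ when $m_i\geq1$. Then $\mu^*Y_\mm=\sum_im_iE'_{i,\mm}$ and $\mu E'_{i,\mm}=Y_\mm$, and (\ref{LE}) becomes
$$\cL E'_{i,\mm}=\Big(m_i-1+z_i\frac{\partial}{\partial z_i}\Big)E'_{i,\mm}
+\sum_{j\neq i}m_j\,\frac{z_jE'_{j,\mm-\ep_i+\ep_j}-z_iE'_{j,\mm}}{z_j-z_i}.$$
The $j$--th fraction now contributes the same two expressions as before, with $E'$ for $E$ and with the cases $j>i$ and $j<i$ interchanged. Hence, modulo the analogous stable subspace,
$$\cL E'_i\equiv(b_i-1)E'_i+\sum_{j<i}m_jE'_j .$$
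Solving this triangular system in the same way, we find
$$K(u)Y_{\bd,\mm}\equiv\prod_i\Big(1+\frac{m_i}{u+1-b_i}\Big)Y_{\bd,\mm},$$
and the product is $j_{\bd,\mm}(u+1)$.
\epf

The triangular systems in this proof are of the kind used by Perelomov and Popov \cite{PP} to compute the eigenvalues of Casimir operators.

The rest of this section is needed only for the matrix elements of $a_0^\dagger$. Consider a polynomial ring in finitely many variables $z_p$, with the monomials as an orthonormal basis. Let $\sigma_{pq}$ exchange $z_p$ and $z_q$, and let $\gamma_{pq}=z_q/(z_q-z_p)$. Displaying only the two variables concerned, define
$$(R_{pq}f)(z_p,z_q)=\gamma_{pq}f(z_q,z_q)+\gamma_{qp}f(z_q,z_p),\qquad
\xi_p=z_p\frac{\partial}{\partial z_p}+\sum_{q\neq p}R_{pq}.$$
Since $R_{pq}(z_p^kz_q^l)=\sum_{i=0}^lz_p^iz_q^{k+l-i}$, these operators are symmetric and preserve the degree. Also $\sigma_{pq}\xi_p=\xi_q\sigma_{pq}$. They obey the same commutation relation as the exchange operators of the Calogero--Sutherland model \cite{P}:

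\begin{lemma}\label{hecke}
For $p\neq q$ we have $[\xi_p,\xi_q]=(\xi_p-\xi_q)\sigma_{pq}$. Equivalently, $\xi_p$ commutes with $\xi_q-\sigma_{pq}$.
\end{lemma}
{\em Proof:}
Suppose first that the only variables are $z_1$ and $z_2$. In degree $n$ we have $\xi_1+\xi_2=n+P+\sigma_{12}$, where $P$ sends every monomial to $h=\sum_iz_1^iz_2^{n-i}$. Now $\xi_1h=(n+1)h$ and $\xi_1$ is symmetric, so $\xi_1$ commutes with $P$. Hence $[\xi_1,\xi_2]=[\xi_1,\sigma_{12}]=(\xi_1-\xi_2)\sigma_{12}$.

Operators in disjoint sets of variables commute, so the general case reduces to this one and to the identity
\begin{equation}\label{three}
[R_{12},R_{23}]+[R_{13},R_{21}]+[R_{13},R_{23}]=(R_{13}-R_{23})\sigma_{12}.
\end{equation}
With $f_{ijk}=f(z_i,z_j,z_k)$,
\begin{align*}
R_{12}R_{23}f&=\gamma_{12}(\gamma_{23}f_{233}+\gamma_{32}f_{232})+\gamma_{21}(\gamma_{13}f_{233}+\gamma_{31}f_{231}),\\
R_{23}R_{12}f&=\gamma_{23}(\gamma_{13}f_{333}+\gamma_{31}f_{313})+\gamma_{32}(\gamma_{13}f_{332}+\gamma_{31}f_{312}),\\
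R_{13}R_{21}f&=\gamma_{13}(\gamma_{23}f_{333}+\gamma_{32}f_{233})+\gamma_{31}(\gamma_{23}f_{331}+\gamma_{32}f_{231}),\\
R_{21}R_{13}f&=\gamma_{21}(\gamma_{13}f_{313}+\gamma_{31}f_{311})+\gamma_{12}(\gamma_{23}f_{313}+\gamma_{32}f_{312}),\\
R_{13}R_{23}f&=\gamma_{13}(\gamma_{23}f_{333}+\gamma_{32}f_{332})+\gamma_{31}(\gamma_{21}f_{311}+\gamma_{12}f_{312}),\\
R_{23}R_{13}f&=\gamma_{23}(\gamma_{13}f_{333}+\gamma_{31}f_{331})+\gamma_{32}(\gamma_{12}f_{232}+\gamma_{21}f_{231}).
\end{align*}
Because $\gamma_{ij}+\gamma_{ji}=1$ and $\gamma_{ij}\gamma_{jk}+\gamma_{ji}\gamma_{ik}=\gamma_{ik}\gamma_{jk}$, the alternating sum of these six lines is
$$\gamma_{13}f_{233}+\gamma_{31}f_{231}-\gamma_{23}f_{313}-\gamma_{32}f_{312}.$$
This is the right--hand side of (\ref{three}) applied to $f$.
\epf

\section{The main theorem and its consequences}

We begin with the exact sequences. Order all indices first by length and then lexicographically, and denote this total order by $\prec$.

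\begin{proposition}\label{exact}
For $d\geq0$ and $m\geq1$ the sequences
\begin{gather}
0\longrightarrow W(d,m+1)\longrightarrow W(d,m)\stackrel{o_{d,m}}{\longrightarrow}W(d+m+1,1)\longrightarrow0,\label{ex1}\\
0\longrightarrow W(d,m)\stackrel{\tau}{\longrightarrow}W(d+1,m)\longrightarrow0\label{ex2}
\end{gather}
are exact. The vectors $Y_X$ with $|X|=N$ and $M(X)=M$ form a basis of $\F_{N,M}$. For nonzero $f\in\F_{N,M}$, the $\prec$--least index with $\la f,Y_{\bd,\mm}\ra\neq0$ is admissible.
\end{proposition}
{\em Proof:}
Lemma \ref{maps} gives the exactness, except for the surjectivity of $o_{d,m}$. For $c\geq1$, filter the finite--dimensional space $W(d',m')^c_{N,M}$ by its intersections with the $W(d,m)$, where $(d,m)\geq(d',m')$. Lemma \ref{maps}(b) yields
\begin{equation}\label{ineq}
\dim W(d',m')^c_{N,M}\leq\sum_{(d,m)\geq(d',m')}\dim W(d+m+1,1)^{c-1}_{N-m,M-d}.
\end{equation}
By induction on $c$, both sides are at most the number of admissible indices of length $c$ with $|\mm|=N$, $|\bd|=M$ and $(d_1,m_1)\geq(d',m')$. Take $(d',m')=(0,1)$. By Lemma \ref{embed} and Theorem \ref{macmahon},
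$$\dim\F_{N,M}\leq\sum_c\dim W^c_{N,M}\leq\#\{X:|X|=N,\ M(X)=M\}=\dim\F_{N,M}.$$
So (\ref{ineq}) is an equality for $(d',m')=(0,1)$ and all $c$, $N$, $M$. This means that every $o_{d,m}$ in (\ref{ex1}) is surjective.

The last assertion is Lemma \ref{maps}(c) applied to $\Phi^cf$, where $c$ is chosen so that $f\in\F^c_N\setminus\F_N^{c+1}$. It shows that no nonzero vector of $\F_{N,M}$ is orthogonal to all the $Y_X$. These therefore span $\F_{N,M}$, and they are a basis by Theorem \ref{macmahon}.
\epf

Let $\{v_X\}$ be the orthonormal basis of $\F$ obtained from $\{Y_X\}$ by the Gram--Schmidt process, applied in each $\F_{N,M}$ in the order $\prec$. For the set $X$ with admissible index $(\bd,\mm)$ we have
\begin{equation}\label{jX}
j_X(u)=\prod_{i=1}^c\frac{u-d_i}{u-b_i}=\prod_{x\in X}\frac{u-x}{u-x-1}.
\end{equation}
The first product is in lowest terms, so $j_X$ determines $X$.

Let $S$ be the algebra endomorphism $y_k\mapsto y_{k+1}$ of $\F$. For an operator $T$ on $\F$ define $T^{(n)}$ by
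$$T^{(n)}(g\cdot S^nf)=g\cdot S^n(Tf),\qquad g\in\R[y_0,\dots,y_{n-1}],\ f\in\F .$$
If $T$ is expressed in terms of the $a_k$ and $a_k^\dagger$, this amounts to increasing every subscript by $n$. We can now state the solution of the spectral problem.

\begin{theorem}\label{main}
Let $X\subset\N$ be a finite set, with admissible index $(\bd,\mm)$.
\begin{itemize}
\item[(a)] We have
$$J(u)v_X=j_X(u)v_X,\qquad K(u)v_X=j_X(u+1)v_X,$$
and (\ref{answer}) holds. In particular, the $J_k$ commute with one another and with $H$, their eigenvalues are integers, and their joint spectrum on $\F$ is simple.
\item[(b)] For $k\geq1$ define $Q_k$ and $P_k$ by
$$\log J(u)=\sum_{k\geq1}Q_k\frac{u^{-k}}k,\qquad P_k=\sum_{n\geq1}Q_k^{(n)},$$
the last sum being finite on each vector. Then
$$P_kv_X=\Big(\sum_id_i^k\Big)v_X,\qquad(P_k+Q_k)v_X=\Big(\sum_ib_i^k\Big)v_X .$$
\item[(c)] We have $a_0^\dagger v_X=\sum_xC_{X,x}\,v_{X\cup\{x\}}$, where $x$ runs over the elements of $\{0,b_1,\dots,b_c\}$ such that $x\notin X$ and $x+1\notin X$, and
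$$C_{X,x}^2=j_X(x+1)\cdot\mathop{\rm Res}_{u=x}\frac{j_X(u)}u .$$
\end{itemize}
\end{theorem}

\begin{remark}
{\em The operators $P_k$ and $P_k+Q_k$ are quantum versions of ${\rm tr}\,(\Gamma_1\Gamma_1^*)^k$ and ${\rm tr}\,(\Gamma\Gamma^*)^k$. By (\ref{J2}), $Q_1=\mathsf N$ and $Q_2=2H+2\mathsf M+\mathsf N$. Hence $P_1=\mathsf M$ and
$$P_2=\sum_{i+j=k+l}\min(i,j,k,l)\,a_i^\dagger a_j^\dagger a_ka_l+\sum_kk^2a_k^\dagger a_k .$$
So this second quartic conserved quantity (cf. \cite{DE}) has the eigenvalues $\sum_id_i^2$.}
\end{remark}

\noindent{\em Proof of Theorem \ref{main}:}
We start with (a), working in the space $\F_{N,M}$ that contains $v_X$. By construction, $X$ is the least admissible index with $\la v_X,Y_X\ra\neq0$. By Proposition \ref{exact}, $v_X$ is therefore orthogonal to $Y_{\bd',\mm'}$ for \emph{every} index $(\bd',\mm')\prec X$. Let $X'\preceq X$. All indices $\lhd X'$ are $\prec X$, so Proposition \ref{triangular} gives
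$$\la J(u)v_X,Y_{X'}\ra=\la v_X,J(u)Y_{X'}\ra=j_{X'}(u)\la v_X,Y_{X'}\ra=j_X(u)\la v_X,Y_{X'}\ra .$$
(In the last equality both sides vanish unless $X'=X$.) Thus $(J(u)-j_X(u))v_X$ is orthogonal to $v_{X'}$ for all $X'\preceq X$. The matrix of $J(u)$ in the orthonormal basis $\{v_X\}$ is therefore triangular, with diagonal entries $j_X(u)$. Since it is symmetric, it is diagonal. The same argument applies to $K(u)$.

By (\ref{jX}), the coefficient of $u^{-2}$ in $j_X(u)$ is $\sum_{x\in X}x+N(N+1)/2$. Comparison with (\ref{J2}) shows that $H+\mathsf M$ acts on $v_X$ as $\sum_{x\in X}x=E(X)+M(X)$. This proves (\ref{answer}) and completes (a).

For (b), attach to any index $(\bd,\mm)$ the partitions $\delta(\bd,\mm)$ and $\beta(\bd,\mm)$ formed by the nonzero $d_i$ and the nonzero $b_i$, respectively. Partitions of the same integer are compared in the dominance order. We claim that for any index and any $X$,
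\begin{equation}\label{dom}
\la v_X,Y_{\bd,\mm}\ra\neq0\quad\Longrightarrow\quad\delta(\bd,\mm)\leq\delta(X)\ \mbox{ and }\ \beta(\bd,\mm)\leq\beta(X).
\end{equation}

Choose $(\bd',\mm')\unlhd(\bd,\mm)$ minimal with $\la v_X,Y_{\bd',\mm'}\ra\neq0$. Proposition \ref{triangular} and (a) give $j_{\bd',\mm'}=j_X$. Since (\ref{jX}) is in lowest terms, the multisets $\{d_i'\}$ and $\{b_i'\}$ arise from those of $X$ by adjoining one and the same multiset of nonnegative integers. These integers are all zero, because $|\bd'|=M(X)$. Hence $\delta(\bd',\mm')=\delta(X)$ and $\beta(\bd',\mm')=\beta(X)$.

Now $Y_{\bd,\mm}$ does not depend on the order of its factors, so we may arrange at the outset that $d_1\leq\cdots\leq d_c$. The sum of the $r$ largest $d_i$ is then at most the sum of the last $r$ of the $d'_i$, and so at most the sum of the $r$ largest parts of $\delta(X)$. This is the first inequality in (\ref{dom}). Arranging instead that $b_1\leq\cdots\leq b_c$ gives the second.

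For a partition $\nu$, let $\mathcal D_\nu$ be the span of all $Y_{\bd,\mm}$, of any length, with $\delta(\bd,\mm)\geq\nu$. Define $\mathcal B_\nu$ likewise, using $\beta$. By (\ref{dom}), $\mathcal D_\nu$ lies in the span of the $v_X$ with $\delta(X)\geq\nu$. It contains the linearly independent vectors $Y_X$ for the same sets $X$. Comparing dimensions in each $\F_{N,M}$, and arguing similarly for $\mathcal B_\nu$, we get
\begin{equation}\label{spans}
\mathcal D_\nu={\rm span}\{v_X:\delta(X)\geq\nu\},\qquad
\mathcal B_\nu={\rm span}\{v_X:\beta(X)\geq\nu\}.
\end{equation}

The quasi--particles of degree $0$ are the powers of $y_0$. For $d\geq1$, the relation $y(z)=y_0+z\,Sy(z)$ gives
\begin{align*}
Y_{d,m}&=\sum_{r=1}^{\min(d,m)}\binom mry_0^{m-r}\,SY_{d-r,r},\\
SY_{d-r,r}&=\sum_{m=1}^r\binom rm(-y_0)^{r-m}\,Y_{d,m}\qquad(1\leq r\leq d).
\end{align*}
Since the degree and charge of $Y_{d-r,r}$ add up to $d$, it follows that $\mathcal D_\nu=\R[y_0]\cdot S\mathcal B_\nu$ for every $\nu$. The map $g\otimes f\mapsto g\cdot Sf$ is an isometry from $\R[y_0]\otimes\F$ onto $\F$. Taking the orthogonal complement of $\sum_{\nu'>\nu}\mathcal D_{\nu'}$ in $\mathcal D_\nu$ and using (\ref{spans}), we obtain
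$${\rm span}\{v_X:\delta(X)=\nu\}=\R[y_0]\cdot S\big({\rm span}\{v_X:\beta(X)=\nu\}\big).$$

Let $D_k$ and $B_k$ be the operators that act on $v_X$ as $\sum_id_i^k$ and $\sum_ib_i^k$. We have just shown that $D_k=B_k^{(1)}$, and (a) gives $B_k=Q_k+D_k$. By iteration,
$$D_k=Q_k^{(1)}+\cdots+Q_k^{(n)}+D_k^{(n)}.$$
Both $Q_k$ and $D_k$ annihilate $v_\emptyset=1$, so $Q_k^{(n)}$ and $D_k^{(n)}$ annihilate any given polynomial when $n$ is large. Hence $D_k=P_k$, and (b) follows.

It remains to prove (c). Let $N=|X|$, and write $e_0\otimes v_X=\sum_xw_x$ with $w_x\neq0$ and $\cL w_x=xw_x$. By (a),
\begin{equation}\label{measure}
\sum_x\frac{\la w_x,w_x\ra}{u-x}=\frac{j_X(u)}u .
\end{equation}
So $x$ runs over $\{0,b_1,\dots,b_c\}\setminus X$, and $\la w_x,w_x\ra$ is the residue in (c). For these $x$ the value $j_X(x+1)$ is finite, and it vanishes exactly when $x+1\in X$. Since $a_0^\dagger v_X=\sum_x\mu w_x$, it is enough to show that
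\begin{equation}\label{goal}
\mu w_x\in\R\,v_{X\cup\{x\}}\quad\mbox{and}\quad\la\mu w_x,\mu w_x\ra=j_X(x+1)\la w_x,w_x\ra .
\end{equation}

The map
$$g\mapsto(N!)^{-1/2}\,\la g,e(z_0)\otimes y(z_1)\cdots y(z_N)\ra$$
identifies $V\otimes\F_N$ isometrically with the polynomials in $z_0,\dots,z_N$ that are symmetric in $z_1,\dots,z_N$. In the same way we identify $\F_N$ and $\F_{N+1}$ with the symmetric polynomials in $z_1,\dots,z_N$ and in $z_0,\dots,z_N$. By (\ref{fields}), $\cL$ becomes $\xi_0$. The map $\mu^*$ becomes $\sqrt{N+1}$ times the inclusion. Therefore
\begin{equation}\label{first}
\mu^*\mu=1+\sum_{p=1}^N\sigma_{0p}\ \mbox{ on }V\otimes\F_N,\qquad
K(u)=1+\sum_{p=0}^N(u-\xi_p)^{-1}\ \mbox{ on }\F_{N+1}.
\end{equation}

Put $\eta_p=\xi_p-\sigma_{0p}$ and $T(u)=1+\sum_{p=1}^N(u-\eta_p)^{-1}$. On polynomials that do not involve $z_0$ we have $R_{p0}=\sigma_{0p}$, so there $\eta_p$ acts as the operator $\xi_p$ for the variables $z_1,\dots,z_N$. By (\ref{first}) for $\F_N$ and by (a), $T(u)$ multiplies $e_0\otimes v_X$ by $j_X(u+1)$. By Lemma \ref{hecke}, $T(u)$ commutes with $\xi_0$. Hence
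\begin{equation}\label{Tw}
T(u)w_x=j_X(u+1)w_x .
\end{equation}

Let $f\in\F_{N+1}$ and $g_p=(u-\xi_p)^{-1}f$. Since $f$ is symmetric, $\sigma_{0p}g_p=g_0$, and so $(u-\eta_p)g_p=f+g_0$ for $p\geq1$. By (\ref{first}),
$$K(u)f=T(u)\big(1+(u-\xi_0)^{-1}\big)f .$$
Take $f=v_{X'}$ and pair with $w_x$. If $\la v_{X'},\mu w_x\ra\neq0$, then (a) and (\ref{Tw}) give
$$j_{X'}(u+1)=j_X(u+1)\,\frac{u+1-x}{u-x}=j_{X\cup\{x\}}(u+1).$$
Thus $X'=X\cup\{x\}$, which is the first half of (\ref{goal}).

Finally, $\sigma_{0p}\xi_0=\xi_p\sigma_{0p}=\eta_p\sigma_{0p}+1$. So the vector $w'=\sigma_{0p}w_x$ satisfies $(x-\eta_p)w'=w_x$, and
$$\la w_x,(u-\eta_p)^{-1}w_x\ra=\la w',(x-\eta_p)^2(u-\eta_p)^{-1}w'\ra .$$
Here $\eta_p$ is a symmetric operator on a finite--dimensional space of homogeneous polynomials. Diagonalizing it, we see that this rational function of $u$ tends to $\la w',(x-\eta_p)w'\ra=\la\sigma_{0p}w_x,w_x\ra$ as $u\to x$. Summing over $p$ and using (\ref{first}) and (\ref{Tw}), we obtain the second half of (\ref{goal}).
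\epf

We now pass from the exact sequences to $q$--difference equations. Let
$$\chi_{d,m}(x)=\sum_{c,N,M}\dim W(d,m)^c_{N,M}\;x^ct^Nq^M,$$
where $x$, $t$ and $q$ are formal variables. By (\ref{ex1}) and (\ref{ex2}),
$$\chi_{d,m}(x)=\chi_{d,m+1}(x)+xt^mq^d\chi_{d+m+1,1}(x),\qquad\chi_{d+1,m}(x)=\chi_{d,m}(xq).$$
As $m\to\infty$, $\chi_{0,m}$ tends coefficientwise to $\chi_{1,1}$. Hence
\begin{equation}\label{rec}
\chi_{0,1}(x)=\chi_{0,1}(xq)+x\sum_{m\geq1}t^m\chi_{0,1}(xq^{m+1}).
\end{equation}

Theorem \ref{main} allows us to record the energy as well. With $c(X)$ the number of runs of $X$ and $p$ a further formal variable, put
$$Z(x,t)=\sum_Xx^{c(X)}t^{|X|}q^{M(X)}p^{E(X)+M(X)},\qquad\mbox{so that}\qquad Z(1,t)={\rm tr}_\F\,t^{\mathsf N}q^{\mathsf M}p^{H+\mathsf M}.$$
Every $X$ is uniquely of the form $X'+1$ or $\{0,\dots,m-1\}\cup(X'+m+1)$ with $m\geq1$. This gives the following refinement of (\ref{rec}):
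$$Z(x,t)=Z(xq,tp)+x\sum_{m\geq1}t^mp^{m(m-1)/2}Z(xq^{m+1},tp^{m+1}).$$

\begin{example}
{\em Let $N=M=4$. There are five sets $X$, listed here in the order $\prec$ with the eigenvalues of $H$ and $P_2$:
$$\begin{array}{c|ccccc}
X&\{4,5,6,7\}&\{0,4,5,6\}&\{0,1,4,5\}&\{0,1,2,4\}&\{1,3,4,5\}\\ \hline
H&18&11&6&3&9\\
P_2&16&16&16&16&10
\end{array}$$
In the basis $y_0^3y_4$, $y_0^2y_1y_3$, $y_0^2y_2^2$, $y_0y_1^2y_2$, $y_1^4$ the diagonal entries of $H$ are $9,11,10,11,6$ and those of $P_2$ are $16,14,12,16,16$. The traces $47$ and $74$ agree with the table.}
\end{example}

We close by collecting what (\ref{answer}) says about the Hamiltonian itself.

\begin{corollary}
The eigenvalues of $H$ are nonnegative integers. The multiplicity of the eigenvalue $E$ in $\F_{N,M}$ is the number of integer sequences $0\leq d_1<b_1<\cdots<d_c<b_c$, with $c\geq0$, such that
$$\sum_i(b_i-d_i)=N,\qquad\sum_id_i=M,\qquad\sum_i(b_i^2-d_i^2)=2E+2M+N .$$
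The quantum evolution $e^{-\sqrt{-1}\,sH}$ on the complex Hilbert space completion of $\F$ is $2\pi$--periodic in $s$, and
$${\rm tr}_\F\,t^{\mathsf N}p^{H+\mathsf M}=\prod_{k\geq0}(1+tp^k).$$
\end{corollary}
{\em Proof:}
We have $\sum_i(b_i^2-d_i^2)=\sum_{x\in X}(2x+1)=2E(X)+2M(X)+|X|$. All the statements now follow from (\ref{answer}), since $\{v_X\}$ is an orthonormal basis.
\epf

The states of energy zero correspond to the sets $X$ with no two consecutive elements, that is, to quasi--particles of charge $1$ only. Keeping just the term $m=1$ in (\ref{rec}), with $t=1$, gives back the recursion (\ref{rr}) of \cite{CLM}.

\end{document}
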